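\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CO}{\mathrm{CO}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\ind}{\operatorname{ind}}

\title{The $L_\infty$ structure on symplectic cohomology without popsicles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
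We give a short proof of the theorem of Borman, El Alami and Sheridan that the telescope model of symplectic cochains is an $L_\infty$ algebra over $\Z$, with an $L_\infty$ closed--open map to the Hochschild cochains of the wrapped Fukaya category. Popsicle moduli spaces are replaced by singular chains, which exist because planar configuration spaces have small homological dimension. Transversality comes from the continuation maps alone, and the action filtration is respected without a shift.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{$L_\infty$ structures from families of domains}

A $p$-dimensional family of Floer equations gives an operation of degree $-p$ on Floer cochains, and the boundary of the family measures its failure to be a chain map. An $L_\infty$ structure thus comes from a collection of families, the boundary of each being assembled from the others. Such families are traditionally supplied by compactified moduli spaces. On a Liouville domain the Hamiltonians must get steeper towards the output, continuation maps enter the relations, and one is led to the popsicle spaces of Abouzaid and Seidel \cite{AS}.

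The families need not be manifolds, however. Singular chains suffice, and they can be found one at a time: the prescribed boundary is a cycle, and we need only know that it bounds. With $d$ inputs this cycle has dimension at least $2d-4$, whereas the space of $d$ points in the plane has no homology above degree $d-1$. Only a few cases remain to be checked by hand.

\subsection{The case of Liouville domains}

Let $X$ be a Liouville domain, with Hamiltonians $H_n$, $H'_n$ and a countable collection of Lagrangian branes as in \cite{BES}; the hypotheses are recalled in Section \ref{sec:complexes}. Coefficients are in $\Z$. With $|t|=-1$ and $t^2=0$, form the telescopes
\[
SC^*(X)=\bigoplus_{n\ge1}CF^*(X,H_n)[t],\qquad \W(L_0,L_1)=\bigoplus_{n\ge1}CF^*(L_0,L_1;H'_n)[t].
\]
In terms of the Floer differential $\delta$ and the continuation map $\kappa$, their differential is
\begin{equation}\label{eq:tel}
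x+ty\longmapsto \delta x-t\,\delta y+\kappa y-y.
\end{equation}
Let $SC^*_\nu(X)$ be the part of $SC^*(X)$ with $n\ge\nu$, and let $\A_{>A}$ be spanned by $x$ and $tx$ for orbits $x$ of action greater than $A$. For $S\subset\{1,\dots,d\}$, write $x_S$ for the list of the $x_i$ with $i\in S$, in increasing order, and $|x_S|$ for its total degree. Sums over $S\sqcup S'$ range over decompositions of $\{1,\dots,d\}$, and $(-1)^\epsilon$ is the Koszul sign of the reordering $(x_S,x_{S'})$.

\begin{theorem}\label{thm:main}
The continuation maps can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] There are graded symmetric maps $\ell^d:SC^*(X)^{\otimes d}\to SC^*(X)[3-2d]$, with $\ell^1$ given by \eqref{eq:tel}, such that
\begin{equation}\label{eq:linf}
\sum_{S\sqcup S',\ S\neq\emptyset}(-1)^\epsilon\,\ell^{|S'|+1}\big(\ell^{|S|}(x_S),x_{S'}\big)=0.
\end{equation}
\item[(b)] Each $SC^*_\nu(X)$ is a quasi-isomorphic $L_\infty$ subalgebra, and
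\[
\ell^d(\A_{>A_1},\dots,\A_{>A_d})\subset\A_{>A_1+\dots+A_d}.
\]
Consequently the shifted filtration $F_{>A}=\A_{>A+\delta_\nu}$ of $SC^*_\nu(X)$ is respected for every $\delta_\nu\ge0$.
\item[(c)] The complexes $\W(L_0,L_1)$ form an $A_\infty$ category $(\W,\mu)$, and there is an $L_\infty$ homomorphism from $SC^*(X)$ to its Hochschild cochains. That is, there are graded symmetric maps $\CO^d:SC^*(X)^{\otimes d}\to CC^*(\W)[2-2d]$ with
\begin{multline}\label{eq:co}
\sum_{S\sqcup S',\ S\ne\emptyset}(-1)^\epsilon\,\CO^{|S'|+1}\big(\ell^{|S|}(x_S),x_{S'}\big)+[\mu,\CO^d(x_1,\dots,x_d)]\\
+\sum_{S\sqcup S',\ 1\in S,\ S'\neq\emptyset}(-1)^{\epsilon+|x_S|}\big[\CO^{|S|}(x_S),\CO^{|S'|}(x_{S'})\big]=0.
\end{multline}
\item[(d)] On inputs without $t$, the maps $\ell^{d\ge2}$, $\mu^{k\ge2}$ and $\CO^d$ count rigid solutions of Floer's equation over families of domains which cover the usual moduli spaces of marked planes and half-planes with degree $\pm1$. In particular $\ell^2$, $\mu^2$ and the length-zero part of $\CO^1$ induce the usual bracket, product and closed--open map, up to sign conventions.
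\end{enumerate}
\end{theorem}

Parts (a)--(c) are the main results of Borman, El Alami and Sheridan \cite{BES}, who obtain (b) for a particular sequence of positive shifts $\delta_\nu\to0$. Part (d) identifies the operations geometrically. We use their definitions but none of their lemmas. As in their paper, the category $\W$ is built in the course of the proof, and no comparison with other chain-level models is proved. Our operations are not literally the popsicle counts, since they raise the index $n$ by a larger amount.

The proof of (a)--(c) needs no compactified moduli spaces of domains, so there are none to orient and no ends or perturbations to choose consistently over them. There is also no equivariant transversality problem. Every surface we use ends in a continuation cylinder or strip, and it suffices to choose the almost complex structure generically there.

\begin{rmk}
Pomerleano and Seidel \cite{PS} construct such operations with quadratic Hamiltonians. Closest to our approach is that of Abouzaid, Groman and Varolgunes \cite{AGV}, from which we take the idea of a coloured operad of monotone Floer data, built from closed one-forms and equivalent to the operad of domains. They obtain a framed $E_2$ structure on a larger complex, and transfer it to the telescope in characteristic zero; see \cite{AGV2} for related work on open strings. We work on the telescope directly.
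\end{rmk}

\begin{rmk}
Several other ideas are borrowed. Our chains are analogues of the string vertices of Sen and Zwiebach \cite{SZ}, whose existence Costello deduced from a vanishing of homology \cite{Cos}; see also \cite{CZ}. Trees with edge lengths are the Boardman--Vogt construction \cite{BV}, and the sum over them has the form of homotopy transfer \cite{KoS}. Treating (a) and (c) as one equation is due to Kajiura and Stasheff \cite{KaS}, and the low-degree identities we check are known relations in the homology of the Swiss-cheese operad \cite{Vor,Hoe}. The use of $\partial_t$-equivariant operations comes from \cite{AS}.
\end{rmk}

\subsection{Outline}

Section \ref{sec:discs} describes the domains and Section \ref{sec:grading} the gradings. Section \ref{sec:floer} contains the Floer theory. Section \ref{sec:ops} proves the theorem, for closed and open strings at once. The one sign verification involving holomorphic curves is in Section \ref{sec:or}.

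\section{Little discs type spaces}\label{sec:discs}

\subsection{Colours, weights and trees}

A \emph{colour} is either a positive integer $n$ (closed) or a triple $(L_0,L_1,n)$ (open). We call $n$ its \emph{weight}, and write $a^-$ for the colour $a$ with its weight lowered by one. A \emph{profile} $\ba=(a_1,\dots,a_{d+k};a_0)$ lists $d$ closed inputs, then $k$ open inputs, then an output, with $d+k\ge1$. In a \emph{closed} profile the output is closed and $k=0$. In an \emph{open} profile the output is labelled $(L_0,L_k)$ and the open inputs $(L_0,L_1),\dots,(L_{k-1},L_k)$. The weights $n_i$ must have non-negative \emph{excess}
\[
q=n_0-(n_1+\dots+n_{d+k}).
\]
A profile is \emph{stable} unless it has just one input, of the same kind as the output.

Our operads have one term for each profile, compositions at inputs of matching colour, and relabellings of the closed inputs. Signs always follow the Koszul rule. A \emph{tree} is rooted, with labelled leaves and coloured edges, so that each vertex has a profile. Its open edges form a planar subtree, and the closed inputs of a vertex are unordered. Excess is additive over the vertices.

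A \emph{system} in a graded operad is a choice of one element for each profile, compatible with relabelling. For systems $x,y$, let $x\star y$ be the sum of the composites along two-vertex trees, with $x$ at the root and $y$ at the other vertex. The sum is finite for each profile. If $y$ is odd, then
\begin{equation}\label{eq:prelie}
(x\star y)\star y=x\star(y\star y),
\end{equation}
because each tree with both copies of $y$ attached to $x$ occurs twice on the left, with opposite signs.

\subsection{Discs and their ends}

A \emph{configuration} for a closed profile consists of $d$ disjoint closed round discs in the open unit disc. For an open profile it consists of $d$ discs in the open upper half-plane and $k$ upper half-discs centred on $\R$, ordered from left to right, all disjoint and inside $\{|z|<1\}$. We also allow the identity configuration, which is the unit disc or half-disc itself. Configurations compose by rescaling and insertion; this is the Swiss-cheese operad \cite{Vor}.

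Let $z_i$ and $\rho_i$ be the centres and radii, and put $z_0=0$, $\rho_0=1$. The associated surface $\Sigma$ is the plane or the closed upper half-plane, punctured at the $z_i$ with $i\ge1$. In the open case its boundary intervals are labelled $L_0,\dots,L_k$ from left to right. Its $i$th \emph{end} is parametrized by
\[
z=z_i+\rho_ie^{-2\pi(s+\ii\tau)}\quad(a_i\text{ closed}),\qquad z=z_i-\rho_ie^{-\pi(s+\ii\tau)}\quad(a_i\text{ open}).
\]
Here $\tau$ lies in $\R/\Z$ or $[0,1]$, while $s\ge0$ at the inputs and $s\le0$ at the output.

Let $\Conf_d$ be the space of $d$ distinct ordered points of $\C$, and put $d'=\max(d-1,0)$. For a stable profile, recording $z_1,\dots,z_d$ is a homotopy equivalence from configurations to $\Conf_d$, as the radii and the boundary centres are contractible choices.

\begin{lemma}\label{lem:conf}
Let $\Gamma\subset\mathfrak S_d$ be a subgroup and $Z$ a $\Gamma$-module. Let $C_*$ be a non-negatively graded complex of free $\Z[\Gamma]$-modules, with an equivariant quasi-isomorphism to the singular chains of $\Conf_d$. Let $o\in Z\otimes C_p$ be an invariant cycle. If $p>d'$, or if $p=d'$ and $o$ is a boundary, then $o$ bounds an invariant chain.

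Moreover, $H_2(\Conf_3)$ has no non-zero $\mathfrak S_3$-invariant element.
\end{lemma}

\begin{proof}
The space $\Conf_d/\mathfrak S_d$ deformation retracts onto the space of monic polynomials of degree $d$ with distinct roots summing to zero. This is a smooth affine variety of dimension $d'$, and so has the homotopy type of a CW complex of dimension at most $d'$ \cite[Theorem 7.2]{Mil}. Lifting the cells gives a complex $E_*$ of free $\Z[\Gamma]$-modules which vanishes above degree $d'$. A quasi-isomorphism of bounded-below free complexes is a homotopy equivalence, so $C_*\simeq E_*$ equivariantly. Under either hypothesis $o$ maps to zero in $Z\otimes E_p$, and the homotopy provides an invariant primitive.

For $d=3$, the group $H_2(\Conf_3)\subset E_2$ is torsion-free, and its rational invariants are the rational $H_2$ of the variety. The latter is the complement of a cuspidal cubic in $\C^2$. It is homotopy equivalent to the trefoil complement, so its $H_2$ vanishes.
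\end{proof}

\section{Grading}\label{sec:grading}

\subsection{Orbits and chords}

As in \cite{She,BES}, we grade by $Y=H_1(\mathrm{Gr})$, where $\mathrm{Gr}$ is the Lagrangian Grassmannian bundle of $X$. The Maslov generator of the fibre gives a map $\Z\to Y$, and $w_1$ of the tautological bundle defines parity. A brane carries a Pin structure and a lift to the universal abelian cover of $\mathrm{Gr}$.

Lift a non-degenerate orbit or chord $x$ to $\mathrm{Gr}$, as a loop or as a path from $TL_0$ to $TL_1$, so that its holonomy $g\in Y$ in that cover is even. The lift determines a Cauchy--Riemann operator $D_x$ on the plane or half-plane. The orientation line $o_x$ is $\det D_x$, twisted for a chord by the choices of Pin structure along the path, and placed in degree $|x|=\ind D_x-g$. It is independent of the lift; see \cite[\S1.4]{Abo} and \cite[\S11]{Sei}.

Let $u$ be a map from $\Sigma$ with asymptotics $\bx=(x_1,\dots,x_{d+k};x_0)$ and linearized operator $D_u$. Lifts of the inputs extend over $\Sigma$ and induce a lift of the output. The holonomies add, and gluing the $D_{x_i}$ to $D_u$ produces $D_{x_0}$. Linear gluing \cite[(11c)]{Sei} therefore gives an isomorphism of $Y$-graded lines
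\begin{equation}\label{eq:lines}
\det D_u\otimes o_{x_1}\otimes\dots\otimes o_{x_{d+k}}\cong o_{x_0},
\end{equation}
compatible with relabelling and with gluing of surfaces.

\subsection{The telescope variable}

Let $\Lambda(a)=\Z\cdot1\oplus\Z\cdot t$, where $1$ has degree $-2$ if $a$ is closed and $-1$ if $a$ is open, and $t$ has degree one less. Define $\partial_t t=1$ and $\partial_t1=0$, and extend $\partial_t$ to tensor products by the Leibniz rule. For a profile of excess $q$, put
\[
Z(\ba)=\big\{\lambda:\Lambda(a_1)\otimes\dots\otimes\Lambda(a_{d+k})\to\Lambda(a_0)\text{ of degree }q\ \big|\ \partial_t\lambda=(-1)^q\lambda\partial_t\big\}.
\]
These groups form a graded operad, with zero differential. Define an integer $j$ by
\begin{equation}\label{eq:j}
q=2d-2+j\quad(\ba\text{ closed}),\qquad q=2d+k-1+j\quad(\ba\text{ open}).
\end{equation}
It too is additive under composition. If we write $\lambda=\lambda'\cdot1+\lambda''\cdot t$, the condition on $\lambda$ says $\lambda''=(-1)^q\lambda'\partial_t$, and $\lambda'$ is an arbitrary integer function on the monomials with $j$ factors $t$. Hence $Z(\ba)=0$ unless $0\le j\le d+k$. For $j=0$ it is generated by the element $\lambda_0$ with $\lambda_0(1,\dots,1)=1$, which is symmetric in the closed inputs. For $j>0$ all its elements vanish on $(1,\dots,1)$.

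\section{Floer theory in Liouville domains}\label{sec:floer}

\subsection{Floer complexes}\label{sec:complexes}

Let $(\widehat X,\omega=d\theta)$ be the completion of $X$, with radial coordinate $r$, and let $\iota_{X_H}\omega=-dH$. Fix $0<r_0<r_1<1$ and a non-decreasing function $h(r)$ which vanishes for $r\le r_0$ and is affine of slope $c>0$ for $r\ge r_1$. No integer multiple of $c$ may be a Reeb period. A \emph{basic sequence} \cite{BES} consists of non-degenerate time-dependent Hamiltonians $H_n=nh+K_n$ with pairwise disjoint orbits, where $K_n$ is supported in $\{r\le r_1\}$ and
\begin{equation}\label{eq:basic}
K_{n-1}\le C_n\le K_n\le0\qquad(n\ge2)
\end{equation}
for some autonomous functions $C_n$. Our branes $L$ have $\theta|_L=df_L$, with $\theta|_L=0$ on $\{r\ge r_1\}$.

Let $(H_n)$ be any basic sequence. Let $(H'_n)$ be another, such that all chords between our branes are non-degenerate and no chord is common to $H'_n$ and $H'_{n+1}$. The last condition is part of the genericity assumed in \cite{BES}, which excludes triple intersections of branes and their time-one images. All orbits and chords lie in $\{r<r_1\}$, since elsewhere they would come in radial families.

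A compatible almost complex structure is of \emph{contact type} if $\theta\circ J=dr$ on $\{r\ge r_1\}$. Fixing one, $J_*$, the map $J\mapsto(J+J_*)^{-1}(J-J_*)$ identifies these structures with a convex set. For a colour $a$ of weight $n$, let $H_a$ be $H_n$ or $H'_n$ as appropriate, and choose a time-dependent $J_a$ of contact type for which Floer trajectories are regular. This gives a Floer complex $(CF(a),\delta)$. It has one summand $\Z$ for each orbit or chord $x$, whose two generators are the orientations of $o_x$.

\subsection{Floer data}

\begin{definition}
A \emph{Floer datum} of profile $\ba$ is a configuration together with the following.
\begin{enumerate}
\item[(i)] A closed one-form $\gamma$ on $\Sigma$ which restricts to zero on $\partial\Sigma$ and equals $p_i\,d\tau$ on the $i$th end, where $p_0=1$ and $p_i\ge n_i/n_0$.
\item[(ii)] A function $G$ on $\Sigma\times\widehat X$ which equals $H_{a_i}/p_i$ on the $i$th end, and has the form $g(z)h(r)$ on $\{r\ge r_1\}$. We require $d_\Sigma G\wedge\gamma\le0$ on $\{r\ge r_1\}$, and everywhere if $\ba$ is closed.
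\item[(iii)] A family $J$ of almost complex structures of contact type, parametrized by $\Sigma$ and equal to $J_{a_i}$ on the $i$th end.
\end{enumerate}
\end{definition}

By Stokes' theorem $\sum_{i\ge1}p_i=1$. The sets $\D(\ba)$ of Floer data form an operad: to compose, fill the $i$th disc with the rescaled datum $(p_i\gamma',G'/p_i,J')$. A simplex in $\D(\ba)$ is \emph{smooth} if its centres and radii are smooth and $(\gamma,G,J)$ are jointly smooth in all variables. Smooth singular chains form a dg operad $S_*\D$ under the shuffle product, with $p$-chains in degree $-p$.

We need two kinds of unstable data. The \emph{neck} $N_R\in\D(a;a)$, for $R\ge0$, is the translation-invariant datum whose input end begins at $s=R$ in the output coordinates; $N_0$ is the identity. A \emph{continuation datum} $\kappa_a\in\D(a^-;a)$ has the configuration of $N_1$ and $\gamma=d\tau$, with $G$ decreasing from $H_a$ to $H_{a^-}$ over $0\le s\le1$.

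\begin{lemma}\label{lem:data}
For a stable profile, the map $\D(\ba)\to\Conf_d$ induces an isomorphism on smooth singular homology.
\end{lemma}

\begin{proof}
Let $\D'$ be the space of configurations with $\gamma$ and $J$ only. Its projection to configurations has convex fibres, so it is a smooth homotopy equivalence as soon as it has a smooth section. For $J$, use cutoff functions. For $\gamma$, take $p_i=n_i/(n_1+\dots+n_{d+k})$ and start with
\[
-\frac1{2\pi}\sum_{i\ge1}p_i\,d\arg(z-z_i)\qquad\text{or}\qquad-\frac1{2\pi}\sum_{i\ge1}p_i\,d\arg\big((z-z_i)(z-\bar z_i)\big),
\]
in the closed or open case. Near the $i$th end this is $p_i\,d\tau+d\phi_i$, where $\phi_i$ vanishes at the puncture and along $\partial\Sigma$. Subtract the differentials of cutoffs of the $\phi_i$.

Next define a map $\D'\to\D(\ba)$. Attach $N_1$ at every end. On the part of $\Sigma$ between these necks, let $G$ be the autonomous function $\bar H=n_0h+C_{n_0}$, omitting $C_{n_0}$ in the open case. Along each neck, interpolate by a monotone convex combination to $H_{a_i}/p_i$. In the closed case $n_i<n_0$ and $p_i\le1$, so \eqref{eq:basic} gives
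\[
H_{a_i}/p_i\le n_0h+K_{n_i}\le\bar H\le H_{a_0}\qquad(i\ge1).
\]
In the open case the same inequalities hold on $\{r\ge r_1\}$. Thus (ii) is satisfied. Attaching necks is homotopic to the identity, and for fixed $\gamma$ the conditions on $G$ are convex. Hence this map is a smooth homotopy inverse to forgetting $G$.
\end{proof}

\subsection{Transversality and compactness}

A \emph{solution} for a Floer datum is a map $u:\Sigma\to\widehat X$, with boundary on the labelled branes and asymptotic to orbits or chords $x_i$ of $H_{a_i}$, such that
\begin{equation}\label{eq:floer}
(du-X_G\otimes\gamma)^{0,1}_J=0.
\end{equation}
The action of an orbit is $A(x)=-\int x^*\theta+\int H_a(x)\,d\tau$. For a chord, add $f_{L_1}(x(1))-f_{L_0}(x(0))$. The energy density $\frac12|du-X_G\otimes\gamma|^2$ of a solution equals $u^*\omega-d_XG(du)\wedge\gamma$, so Stokes' theorem gives
\begin{equation}\label{eq:energy}
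0\le E(u)=A(x_0)-\sum_{i\ge1}A(x_i)+\int_\Sigma(d_\Sigma G\wedge\gamma)(u).
\end{equation}

\begin{lemma}\label{lem:max}
Every solution lies in $\{r<r_1\}$.
\end{lemma}

\begin{proof}
Put $\rho=r\circ u$ and $\beta=cg\gamma$, so that $d\beta\le0$. Where $\rho\ge r_1$, applying $dr$ to \eqref{eq:floer} and differentiating gives
\[
-d\rho\circ\ii=u^*\theta-\rho\beta,\qquad -d(d\rho\circ\ii)=\tfrac12|du-X_G\otimes\gamma|^2-\rho\,d\beta.
\]
So at such points $\Delta\rho\ge0$, and the normal derivative of $\rho$ along $\partial\Sigma$ is zero. Nearby, the second identity fails only by the pull-back of a smooth form which vanishes on $\Sigma\times\{r\ge r_1\}$, hence locally by $O(r_1-\rho)$.

Suppose that $\rho$ reaches $r_1$. The asymptotics lie below this level, so $\rho$ attains its maximum and is not constant. The function $v=\max\rho-\rho\ge0$ satisfies $\Delta v\le\mathrm{const}\cdot v$ near each of its zeros. The strong maximum principle excludes an interior zero, and Hopf's lemma excludes a zero on the boundary. This is a contradiction.
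\end{proof}

For a smooth family of Floer data over $Q$, let $\M_Q(\bx)$ be the space of pairs consisting of a parameter and a solution. Its virtual dimension is $\dim Q+\ind D_u$. The family is \emph{regular} if the linearization, including variations of the parameter, is surjective at every solution over the interior of $Q$.

\begin{lemma}\label{lem:trans}
Fix countably many smooth families of Floer data with output $a^-$. For a generic choice of $J$ in $\kappa_a$, composing with $\kappa_a$ at the output makes all of them regular.
\end{lemma}

\begin{proof}
Let $u$ be a solution, and let $U$ be the region $0<s<1$ of $\kappa_a$. If $\partial_su$ vanished on $U$, then $u(0,\cdot)=u(1,\cdot)$ would be an orbit or chord of both $H_a$ and $H_{a^-}$. So $du-X_G\otimes\gamma\ne0$ on a non-empty open set $U'\subset U$. For $z\in U'$, Lemma \ref{lem:max} shows that $J$ is unconstrained near $(z,u(z))$, and its variations change the left side of \eqref{eq:floer} at $z$ by an arbitrary vector. An element of the cokernel of the universal linearized operator therefore vanishes on $U'$, and then everywhere by unique continuation. The Sard--Smale argument \cite{FHS} gives a residual set of $J$ for each family, and we intersect these sets.
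\end{proof}

A tree with smooth simplices $\Delta_v\to\D$ at its vertices defines a \emph{glued family}: compose the data, inserting a neck of arbitrary length on each internal edge. If $E$ is the set of internal edges, the parameter space and its compactification are
\[
Q=\prod_v\Delta_v\times[0,\infty)^E\quad\subset\quad\overline Q=\prod_v\Delta_v\times[0,\infty]^E.
\]
The integrand in \eqref{eq:energy} vanishes on ends and necks. So, for fixed $\bx$, solutions have bounded image and bounded energy, and exactness rules out bubbling. The two basic theorems on neck stretching thus apply; see \cite[\S\S8--9]{Sei}, \cite[Chapters 1--2]{Abo} and \cite{Rit}.

\smallskip
\noindent\emph{Compactness.} Every sequence in $\M_Q(\bx)$ has a subsequence converging to a broken solution over a point of $\overline Q$. This consists of a solution on each piece left by cutting the infinite necks, with chains of non-constant Floer trajectories, possibly empty, at the ends and the infinite necks. Indices add in the limit.

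\smallskip
\noindent\emph{Gluing.} Consider two regular rigid solutions joined at one infinite neck, or one such solution with a rigid Floer trajectory at an end. This broken solution is the limit of exactly one end of the one-dimensional part of $\M_Q(\bx)$, and determinant lines near that end are identified by linear gluing.

\section{The $L_\infty$ structure and the closed--open map}\label{sec:ops}

\subsection{The master equation}

We seek a system $e$ of degree one in $Z\otimes S_*\D$, so that $e(\ba)\in Z(\ba)\otimes S_{q-1}\D(\ba)$. The following \emph{initial terms} are prescribed.
\begin{itemize}
\item For unstable profiles with $q=1$, we take $e=\partial_t\otimes\kappa_{a_0}$.
\item For open profiles with $(d,k,j)=(0,2,0)$ or $(1,0,0)$, we take $e=\lambda_0\otimes P$, where $P$ is a single Floer datum.
\item For closed profiles with $(d,j)=(2,0)$, we take $e=\lambda_0\otimes\zeta$, where $\zeta$ is a $1$-cycle along which $z_1-z_2$ winds once clockwise.
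\end{itemize}

\begin{proposition}\label{prop:master}
There are continuation data $\kappa_a$, a non-unital dg suboperad $\mathcal C\subset S_*\D$, and a system $e$ of degree one in $Z\otimes\mathcal C$ with these initial terms, such that
\begin{equation}\label{eq:master}
\partial e+e\star e=0.
\end{equation}
The operad $\mathcal C$ is spanned by a countable set $\mathcal S$ of simplices of positive excess, closed under faces, relabelling and taking the simplices of composites. Every glued family with vertices in $\mathcal S$ is regular.
\end{proposition}

\begin{proof}
We induct on the output weight $n$, and for fixed $n$ on $q$. In any term of $e\star e$, the root has smaller excess and the other vertex has smaller output weight, so both are already known. Choose provisional data $\kappa_a$ for the colours of weight $n$. We use only \emph{capped} simplices, meaning those of the form $\kappa_a\circ\sigma$ where $\sigma$ has output $a^-$. A composite whose root is capped is again capped. For a stable profile with $q\ge1$, capped chains compute $H_*(\Conf_d)$ by Lemma \ref{lem:data}.

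\smallskip
\emph{Step 1: reduction to homology.} It suffices to treat one profile in each relabelling orbit, invariantly under its stabilizer $\Gamma\subset\mathfrak S_d$. This group acts freely on simplices. The initial terms can be so chosen: if $\Gamma=\mathfrak S_2$, let $\zeta$ be a chain making a half-turn from a datum to its transpose, plus the transposed chain. They satisfy \eqref{eq:master}, since $e\star e$ has no terms in their profiles.

All other unstable profiles of positive excess have $Z=0$. So let $\ba$ be stable and not initial, with $j\ge0$, and put $o=(e\star e)(\ba)$. It is invariant, and it is a cycle, because by induction and \eqref{eq:prelie}
\[
\partial(e\star e)=-(e\star e)\star e+e\star(e\star e)=0.
\]
Its dimension is $q-2$. By \eqref{eq:j} we have $q-2\ge d'$, with equality only for
\begin{align*}
\text{closed:}&\quad(d,j)=(2,1),\ (3,0);\\
\text{open:}&\quad(d,k,j)=(0,2,1),\ (1,0,1),\ (0,3,0),\ (1,1,0),\ (2,0,0).
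\end{align*}
Lemma \ref{lem:conf} provides $e(\ba)$ once we show that $[o]=0$ in $Z(\ba)\otimes H_{d'}(\Conf_d)$ in these cases.

\smallskip
\emph{Step 2: the borderline cases.} In the three cases with $j=1$, every term composes $\partial_t\otimes\kappa$ with an initial term $\lambda_0\otimes\xi$. The class $[\xi]$ does not depend on the weights, and $\kappa$ acts as the identity on homology. Since $\dim\xi=|\lambda_0|-1$, we obtain
\[
[o]=\big(\partial_t\lambda_0-(-1)^{|\lambda_0|}\lambda_0\partial_t\big)\otimes[\xi]=0.
\]

In the closed case $(3,0)$, the class is $\lambda_0$ times the sum of the three composites of $[\zeta]$ with itself. This sum is $\mathfrak S_3$-invariant, so it vanishes by Lemma \ref{lem:conf}.

For $(0,3,0)$ and $(1,1,0)$ there are two trees, in which an odd operation is inserted in the first or the second input of the product $(0,2,0)$. The generator $1$ is odd for open colours and even for closed ones, so the two signs are opposite. Thus $o=\lambda_0\otimes(P'-P'')$ for two points $P',P''$, and $[o]=0$. In the case $(1,1,0)$ it follows that $e=\lambda_0\otimes\eta$ with $\partial\eta=P''-P'$. Along the $1$-chain $\eta$, the interior disc passes from the left of the half-disc to its right.

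For $(2,0,0)$ there are three trees, and
\[
o=\lambda_0\otimes(P\circ\zeta-\eta_1\circ P_2-\eta_2\circ P_1).
\]
Subscripts indicate the closed input carried by each factor, and the minus signs come from moving the odd $\lambda_0$ of $(1,0,0)$ past $\eta_i$. Along $\eta_1\circ P_2$, the point $z_2$ lies in a half-disc which does not contain $z_1$. So $z_1-z_2$ goes from the left half-plane to the right one without pointing vertically down. Symmetrically, along $\eta_2\circ P_1$ it returns without pointing vertically up. The sum of these two chains therefore winds once clockwise, as $P\circ\zeta$ does, and $[o]=0$.

\smallskip
\emph{Step 3: regularity.} Once $e$ is defined for output weight $n$, add its simplices to $\mathcal S$ and close up under the three operations in the statement. The new simplices are countable in number and capped. In a glued family with output $a$ of weight $n$, all vertices except the root have smaller output weight, so their data are final. The family is thus the composite of $\kappa_a$ with a fixed family of output $a^-$. Choose $\kappa'_a$ by Lemma \ref{lem:trans}, and replace each new simplex $\kappa_a\circ\sigma$ by $\kappa'_a\circ\sigma$. This replacement commutes with faces, relabelling and composition at the inputs. It therefore preserves \eqref{eq:master} and the form of the initial terms.
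\end{proof}

\begin{rmk}
Outside the initial terms $q-1>d'$, so each choice in Step 1 is unique up to the boundary of an invariant chain.
\end{rmk}

\subsection{The sum over trees}

Equation \eqref{eq:master} concerns necks of length zero, whereas Floer operations compose across infinite necks. To connect the two, freely adjoin to $\mathcal C$, for each colour, a unit $1$ and unary operations $I$ and $B$ of degrees $-1$ and $0$, with
\[
\partial I=B-1,\qquad\partial B=0.
\]
Here $I$ stands for the interval $[0,\infty]$ of neck lengths and $B$ for its endpoint $\infty$. Let $\mathcal T$ be the subcomplex spanned by trees with vertices in $\mathcal S$, a single $I$ or $B$ on each internal edge, and nothing on the external edges.

For a tree $T$ with vertices of positive excess, let $m_T$ be the composite with $e$ at the root and $Ie$ at every other vertex. As $Ie$ is even, the order of composition is immaterial. The sum $m=\sum_Tm_T$ is finite for each profile, and is a system of degree one in $Z\otimes\mathcal T$.

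\begin{lemma}\label{lem:trees}
We have $\partial m+m\star Bm=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:master}, $\partial(Ie)=Be-e+(Ie)\star e$. To reach a vertex other than the root, $\partial$ passes one odd factor. Hence $\partial m_T$ is the sum of the terms obtained by replacing the root with $-e\star e$, or one other vertex with
\[
-Be+e-(Ie)\star e.
\]
In the sum over $T$, a tree with one edge carrying neither $I$ nor $B$ appears twice. It has sign $+$ from the middle term, and sign $-$ from splitting the vertex obtained by contracting that edge. These cancel, and the remaining terms add up to $-m\star Bm$.
\end{proof}

A generator of $\mathcal T$ without $B$ is a glued family $Q$, oriented as a product. Its differential in $\mathcal T$ is the oriented boundary of $\overline Q$, with the faces of neck length zero subdivided by shuffles. Let
\[
\Phi(Q):CF(a_1)\otimes\dots\otimes CF(a_{d+k})\to CF(a_0)
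\]
count the points of virtual dimension zero in the spaces $\M_Q(\bx)$, with the signs of Section \ref{sec:or}. By \eqref{eq:lines} it has degree $-\dim Q$. Extend $\Phi$ to $\mathcal T$ by sending edges marked $B$ to compositions of maps.

\begin{lemma}\label{lem:phi}
The counts are finite, and $\Phi$ is a chain map which commutes with relabelling.
\end{lemma}

\begin{proof}
Relabelling does not change \eqref{eq:floer}, and is compatible with \eqref{eq:lines}. By the Leibniz rule it remains to treat a glued family $Q$. Every open cell of the subdivided boundary of $\overline Q$ is a product of interiors of glued families with vertices in $\mathcal S$, and these are regular. So the pieces of a broken solution have non-negative virtual dimension. Their total is less than that of $\M_Q(\bx)$ by at least the codimension of the cell plus the number of Floer trajectories.

It follows from compactness that the zero-dimensional part is finite and lies over the interior of $Q$. With gluing, it also follows that the one-dimensional part compactifies to a manifold with boundary. The boundary points are the rigid solutions over cells of codimension one, and the rigid solutions over $Q$ with one rigid trajectory at an end. Counting them, as in Section \ref{sec:or}, gives
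\begin{equation}\label{eq:chain}
\Phi(\partial Q)=\delta\,\Phi(Q)-(-1)^{\dim Q}\,\Phi(Q)\,\delta,
\end{equation}
which is the assertion.
\end{proof}

\subsection{The $L_\infty$ structure and the action filtration}

Put $V(a)=\Lambda(a)\otimes CF(a)$. Summing over weights gives $SC^*(X)[2]$ and $\W(L_0,L_1)[1]$. We regard $M=(\mathrm{id}\otimes\Phi)(m)$ as a system of operations of degree one on the $V(a)$. Given inputs meet only finitely many output weights, since $j\le d+k$.

Lemmas \ref{lem:trees} and \ref{lem:phi} give $\delta\star M+M\star\delta+M\star M=0$, and the definition of $Z$ gives $\partial_t\star M+M\star\partial_t=0$. Since $(\delta-\partial_t)^2=0$, we conclude that
\begin{equation}\label{eq:ocha}
\mathfrak m=\delta-\partial_t+M\qquad\text{satisfies}\qquad\mathfrak m\star\mathfrak m=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Let $\ell^d$ be the part of $\mathfrak m$ with closed output and $d$ inputs. It is graded symmetric, and has degree $3-2d$ once the shift is undone. The closed part of \eqref{eq:ocha} is \eqref{eq:linf}. The unstable part of $M$ is $\partial_t\otimes\kappa$, so $\ell^1$ is \eqref{eq:tel}.

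No operation lowers weights, so $SC^*_\nu(X)$ is a subalgebra. The quotient complex is acyclic, being a finite extension of cones of identity maps. Every solution counted by $\ell^d$ belongs to a closed Floer datum, for which the integral in \eqref{eq:energy} is non-positive. Hence $A(x_0)\ge\sum_{i\ge1}A(x_i)$. The remaining term $-\partial_t$ preserves action. The shifted statement follows because $d\,\delta_\nu\ge\delta_\nu$.
\end{proof}

\subsection{The wrapped Fukaya category and the closed--open map}

Recall that
\[
CC^*(\W)[1]=\prod_{k\ge0,\ L_0,\dots,L_k}\mathrm{Hom}\big(\W(L_0,L_1)[1]\otimes\dots\otimes\W(L_{k-1},L_k)[1],\ \W(L_0,L_k)[1]\big).
\]
The Gerstenhaber product $\phi\circ\psi$ is the sum of the insertions of $\psi$ into $\phi$, and the bracket is its commutator for this shifted grading.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $\CO^d(x_1,\dots,x_d)=\mathfrak m(x_1,\dots,x_d;-)$ be the part with open output, and put $\mu=\CO^0$. The map $\CO^d$ is graded symmetric of degree $2-2d$. We have $\mu^0=0$, and $\mu^1$ is \eqref{eq:tel}, with the usual change of sign of $\delta$ on a shifted complex. Separating the trees according to whether their internal edge is closed or open, the open part of \eqref{eq:ocha} reads
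\begin{multline*}
\sum_{S\sqcup S',\ S\ne\emptyset}(-1)^\epsilon\,\CO^{|S'|+1}\big(\ell^{|S|}(x_S),x_{S'}\big)\\
+\sum_{S\sqcup S'}(-1)^{\epsilon+|x_S|}\,\CO^{|S|}(x_S)\circ\CO^{|S'|}(x_{S'})=0.
\end{multline*}
For $d=0$ this is the $A_\infty$ equation $\mu\circ\mu=0$. For $d\ge1$, exchanging $S$ and $S'$ in the second sum multiplies the sign by $-(-1)^{(|x_S|+1)(|x_{S'}|+1)}$. Its terms therefore pair up into brackets, and we obtain \eqref{eq:co}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Only profiles with $j=0$ act on inputs without $t$. For a stable one, write $m=\lambda_0\otimes w$. Let $\mathcal R$ be the space of centres modulo translations and dilations of the plane or half-plane. It is connected and orientable, of dimension $q-1=\dim w$. Its Fulton--MacPherson compactification $\overline{\mathcal R}$ is a manifold with corners, with one face $\overline{\mathcal R}{}'\times\overline{\mathcal R}{}''$ for each stable two-vertex tree; a point of the face records the limiting configuration and the rescaled cluster \cite[\S5]{Kon}.

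All vertices occurring in $w$ are stable, so recording centres extends continuously to the cells $\overline Q$, and sends edges marked $B$ to these faces. By Lemma \ref{lem:trees}, $\partial w$ has exactly one term $\pm w'\times w''$ for each face. Thus $w$ is a relative cycle, whose degree is, up to sign, the product of those of $w'$ and $w''$. The spaces $\overline{\mathcal R}$ without boundary are the two points and the circle of the stable initial terms, where the degree is $\pm1$ by definition. The claim follows by induction. Those three initial families are the ones which define the product, the closed--open map and the bracket on cohomology, and every cohomology class of a telescope has a representative without $t$.
\end{proof}

\section{Orientations}\label{sec:or}

It remains to fix the signs in $\Phi$ and verify those in \eqref{eq:chain}. At a regular solution we have $\det T\M_Q\cong\det TQ\otimes\det D_u$, so \eqref{eq:lines} becomes
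\begin{equation}\label{eq:or}
\det T\M_Q\otimes(\det TQ)^{-1}\otimes o_{x_1}\otimes\dots\otimes o_{x_{d+k}}\cong o_{x_0}.
\end{equation}
Oriented coordinates on $Q$ give a generator $db_1\otimes\dots\otimes db_p$ of $(\det TQ)^{-1}$, with each factor in degree $-1$. Our convention is that an adjacent pair $\partial_{b_i}\otimes db_i$ cancels to $-1$. At a rigid solution, \eqref{eq:or} then gives an isomorphism $o_{x_1}\otimes\dots\otimes o_{x_{d+k}}\to o_{x_0}$, which is its contribution to $\Phi(Q)$. A rigid Floer trajectory $v$ contributes to $\delta$ through \eqref{eq:lines}, with $\det D_v$ trivialized by $\partial_sv$. Since \eqref{eq:lines} is compatible with gluing, a broken solution over a product of families contributes the Koszul composite of the contributions of its pieces.

Now let $\M_Q(\bx)$ be one-dimensional. Inserting the outward tangent vector into \eqref{eq:or} at each boundary point gives isomorphisms whose sum is zero. There are three kinds of boundary point.
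\begin{itemize}
\item Over a face of $\overline Q$, take $b_1$ to be an outward coordinate; for an infinite face, this is the neck length. The outward vector is $\partial_{b_1}$, which cancels $db_1$. These points contribute $-\Phi(\partial Q)$.
\item When a trajectory $v$ breaks off at the output, it moves towards $s=-\infty$, so the outward vector is $\partial_sv$. These points contribute $\delta\,\Phi(Q)$.
\item When $v$ breaks off at an input, the outward vector is $-\partial_sv$. Moving it past $(\det TQ)^{-1}$ and the preceding inputs, we obtain $-(-1)^{\dim Q}\,\Phi(Q)\,\delta$.
\end{itemize}
This proves \eqref{eq:chain} and completes the proof of Theorem \ref{thm:main}.

\end{document}
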